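# Scalable braiding and fusion of non-Abelian vortices in the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that non-Abelian vortices in a spinor Bose–Einstein condensate can be braided at will under the two-dimensional Gross–Pitaevskii equation. The vortices are held in touching rings, which a spin-independent potential slides around one another. One protocol serves all flux configurations. It performs any braid of $L$ exchanges on $n$ vortices in time $\mathrm{poly}(n)L^2$, with exponentially small error and no dissipation. The fusion channels remain degenerate to any prescribed accuracy, and fusion converts the channel into a persistent current. The result covers the whole cyclic phase of spin 2 and the nondegenerate polyhedral phases of any spin.

---

Vortices whose topological charges do not commute change one another when they are exchanged [1,2]. This flux metamorphosis underlies the anyons of discrete gauge theories and their use in computation [3–5]. Spinor condensates with polyhedral order contain such vortices [6,7].

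Mawson, Petersen, Slingerland and Simula [8] proposed using these vortices as anyons. They simulated a few short braids of up to six vortices, held by Gaussian beams, at spin couplings well above those of rubidium. Later work has developed the anyon algebra [9,10], but we know of no proof that the equation of motion permits controlled braiding. Topology alone does not supply one. It fixes the fluxes only while the vortices stay pinned, and every exchange stirs the spin texture and may heat the cloud. In a uniform film the vortices also interact logarithmically, with a strength that depends on their fusion channel.

Here we prove a braiding theorem for any number of vortices and any braid. The key is a trap made of rings that touch at single points. A ring attached at one point exerts no stress on the others, so the texture has an explicit stable form throughout the braid. We carry this form over to the full equation by a thin-network limit and an adiabatic estimate. Related results are known for scalar equations [11,12]. The versions needed here, with a non-Abelian symmetry and polynomial constants, are proved in Methods.

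*Non-Abelian vortices—*We consider integer spin $f$ on a disc $D$, with $\Psi=0$ on $\partial D$. In dimensionless units,

$$i\partial_t\Psi=E'(\Psi),\qquad E(\Psi)=\tfrac12\int_D\left(|\nabla\Psi|^2+V|\Psi|^2+gU(\Psi)\right).\tag{1}$$

Here $V(x,t)$ is a real scalar, $g>0$ is set by the atom number, and gradients refer to the real product $a\cdot b=\mathrm{Re}\,a^\dagger b$. The quartic form $U$ is invariant under $G=\mathrm U(1)\times\mathrm{SO}(3)$. We assume the following.

**(H)** The minimum of $U$ on unit spinors is 1 and is attained at $\xi$. The rotations fixing $\xi$ up to a phase form the tetrahedral, octahedral or icosahedral group. The function $W=U-2|\psi|^2+1\ge0$ has positive definite Hessian normal to the orbit $M=G\xi$.

For spin 2,
$$W=(|\psi|^2-1)^2+\frac{c_1}{c_0}|\mathbf F|^2+\frac{c_2}{c_0}|A|^2,$$
where $\mathbf F$ is the spin density and $A$ the singlet amplitude. This is a sum of six real squares. At $\xi=(i,0,\sqrt2,0,i)^T/2$ the six functions vanish, and their gradients point along $\xi$, $F_x\xi$, $F_y\xi$, $F_z\xi$, $\Theta\xi$ and $i\Theta\xi$, where $\Theta$ is time reversal. These vectors are orthogonal and span the normal space. Hence (H) holds for all $c_0,c_1,c_2>0$.

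A flux is a pair $\gamma=(\theta,q)\in\mathbb R\times\mathrm{SU}(2)$ that fixes $\xi$. Fluxes form the group $\pi_1(M)$, and the *type* of a flux is its conjugacy class. Polyhedral symmetry makes the spin density vanish on $M$ and gives the metric $d\theta^2+\frac43f(f+1)|dq|^2$, with $q$ a unit quaternion. The distance from 1 to $\gamma$ therefore satisfies

$$\ell(\gamma)^2=\theta^2+\tfrac43f(f+1)\arccos^2(\mathrm{Re}\,q).$$

If $q\neq-1$, the shortest path is unique. We write it as $\gamma^r$, $0\le r\le1$. The fluxes with $q=-1$ are central, so this condition excludes no non-Abelian vortex.

*Ring networks—*Let $\Gamma\subset D$ be a connected network of straight segments with a positive weight $w$. Put $dm=w\,dl$, and call $R=\int dl/w$ the resistance of an arc. With $k_h(x)=(2\pi h^2)^{-1}e^{-|x|^2/2h^2}$, we choose

$$\rho=k_h*m,\qquad V=\frac{\Delta\sqrt\rho}{\sqrt\rho}-2g\rho,\qquad g=\frac{2\sqrt\pi\,h}{\epsilon^2}.\tag{2}$$

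This potential forms channels of width $h$ along $\Gamma$, with healing length of order $\epsilon$. The barrier inside each ring pins a vortex. Fluxes are read from the coarse-grained spinor $k_h*(\Psi/\sqrt\rho)$ on $\Gamma$, projected onto $M$.

At rest, $\Gamma$ is a horizontal base carrying $n$ triangular rings, each attached by its apex. The ideal texture $u$ equals $\xi$ on the base and $\gamma_j^r\xi$ on ring $j$. Here $r$ is the fraction of the ring's resistance traversed counterclockwise. The kinetic energy of this texture is

$$\mathcal K(u)=\tfrac12\int|u'|^2dm=\sum_j\frac{\ell(\gamma_j)^2}{2R_j}.\tag{3}$$

*Braiding and fusion—*Take neighbouring rings with fluxes $a$ on the left and $b$ on the right. To exchange them, shrink the right ring and slide its apex to the foot of the left ring. Carry it counterclockwise around the outside of that ring, then restore the standard shapes and positions.

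When the apex is at position $r$, the moving ring has texture $a^rb^{r'}\xi$, $0\le r'\le1$. Since $ab^{r'}\xi=(aba^{-1})^{r'}\xi$, the move gives

$$(a,b)\longmapsto(aba^{-1},a).\tag{4}$$

The reversed move gives the inverse exchange. Equation (3) holds throughout, so the energy depends on the types but not on the fusion channel.

To fuse the pair, bring the two apices together and slide one end of the right ring up the adjacent side of the left ring. The two holes then lie inside one outer ring, separated by a wall. Finally, reduce the weight of the wall until its resistance is large.

**Theorem.** *Assume (H). Let $\mathcal F$ be a finite union of flux types with $q\ne-1$, and let $\kappa>0$. There is a number $p$ with the following property.*

*For all $n\ge2$ and $0<\epsilon\le n^{-p}$, there are $D$, $g$ and a trap with a stable state $\Phi_\gamma$ for each flux list $\gamma\in\mathcal F^n$. For every braid word $\beta$ of at most $L\ge1$ exchanges, there is a smooth potential $V(x,t)$, independent of $\gamma$ and of duration $t_\beta\le\epsilon^{-p}L^2$, such that the solution of (1) starting at $\Phi_\gamma$ satisfies:*

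1. *$\mathrm{dist}_{H^1}\big(\Psi(t_\beta),\,G\Phi_{\beta\gamma}\big)\le e^{-L/\epsilon}$, where $\beta$ acts by (4).*
2. *Up to $G$, the solution stays within $\epsilon$ of a path of stable states. For two lists with the same types in the same order, the energies of these states differ by at most $\epsilon$ at every instant.*
3. *Within the same time bound, the braid may be followed by fusion of any disjoint neighbouring pairs whose fluxes have $\mathrm{Re}\,q\ge0$. The outer ring of a pair $(a,b)$ then carries flux $ab$. Its coarse-grained kinetic energy is within $\kappa$ of $\ell(ab)^2/2R$, where $R$ is its resistance.*

*The same holds for $H^2\cap H^1_0$ initial data within $H^1$ distance $\exp(-\epsilon^{-p}L)$ of $\Phi_\gamma$.*

Taking $\epsilon=n^{-p}$ makes the duration polynomial in both $n$ and $L$.

*Topological qubits—*The condition in part 3 includes the types III, IV and VI used as inputs in Ref. [8]. The $\tau$ vortices of that work have $\theta=0$ and $q$ in the quaternion group, with $q\neq\pm1$. By (4), a double exchange leaves commuting $\tau$ fluxes unchanged and reverses the signs of noncommuting ones.

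Start from $(a,a^{-1},b)$, exchange the last two vortices twice, and fuse the first two. The outer ring then has energy close to $0$ if $a$ and $b$ commute, and close to $4\pi^2/R$ otherwise. These are the two qubit outcomes simulated in Ref. [8].

In an icosahedral phase, braiding flux pairs with prepared ancillas gives a Toffoli gate [4,5]. For such a phase obeying (H), the theorem therefore runs every reversible classical circuit in polynomial time.

We have shown that scalar potentials suffice for scalable braiding under conservative mean-field dynamics. Several limits remain. The theorem concerns definite flux lists and says nothing about coherence between them in the many-body system. It uses ring traps, does not cover the biaxial nematic phase, and assumes accurate preparation of the initial state. Fusion leaves an arbitrarily faint wall, whose final removal we do not treat. The exponent $p$ is not computed, and we make no claim of experimental feasibility.

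## Methods

*Conventions—*Take triangles with apex angle $30^\circ$, upright when at rest. Keep the moving triangle small, with its axis along the outward normal, or along the bisector near a concave corner. At convex corners it pivots about its apex. All angles then stay bounded below.

Consequently there is a $K$, independent of $n$ and of the braid, with these properties:

- $\Gamma$ has at most $Kn$ segments, with lengths in $[1/K,Kn]$. Two segments share at most one point.
- Distances along $\Gamma$ are at most $K$ times Euclidean distances.
- The weight lies in $[1/K,K]$ and is $K$-Lipschitz on each segment.
- $D$ has radius $Kn$, and $\Gamma$ stays at distance at least 1 from $\partial D$.

Each move occupies a unit interval of a parameter $s$, on which vertices and weights vary in a Lipschitz manner. We rescale $w$ so that $\mathcal N=m(\Gamma)$ is constant.

The symbols $C$ and $1/c$ denote constants that may change from line to line. For the textures and in Lemma 2 they are bounded by a fixed power of $n$. Afterwards they are bounded by a fixed power of $1/\epsilon$. They never depend on $L$, $s$ or $\gamma$, nor on $h$ until $h$ has been fixed.

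Equation (1) has a unique global solution for data in $H^2\cap H^1_0$. The proof for the defocusing cubic equation on a planar domain [13] applies to $U\ge0$ and smooth $V$.

*Stable states—*Write $(\cdot,\cdot)$ for the real $L^2$ product. Let $T_0=1$, and let $T_1,T_2,T_3$ be the spin matrices. The quantities $J_\mu=\frac12(\Psi,T_\mu\Psi)$ are conserved. Put $J_*=(\mathcal N/2,0,0,0)$. Symmetry and the commutation relations give

$$(E'(\phi),iT_\mu\phi)=0,\qquad (T_\nu\phi,iT_\mu\phi)=0\quad\text{if }J(\phi)=J_*.\tag{5}$$

We call $\phi$ *stationary* if $J(\phi)=J_*$ and $E'(\phi)=\lambda\cdot T\phi$ for some $\lambda\in\mathbb R^4$. It is *stable* if, in addition, $\|\phi\|,|\lambda|\le C$, the Gram matrix of the $T_\mu\phi$ is at least $c$, and $\mathcal H=E''(\phi)-\lambda\cdot T$ satisfies

$$(\mathcal Hv,v)+C\sum_\mu\left[(v,T_\mu\phi)^2+(v,iT_\mu\phi)^2\right]\ge c\|v\|^2.\tag{6}$$

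Equivalently, $\mathcal H$ is coercive on the orthogonal complement of these eight vectors. The same definitions apply on $\Gamma$.

**Lemma 1.** *Use any $G$-invariant Hilbert norm in which the $L^2$ product and the multilinear forms of $E$ are bounded by $C$. Suppose that $(\chi,\lambda_0)$ obeys the stability bounds and is stationary up to an error $\eta$. For $\eta+\|S\|\le c$, the system*

$$E'(\phi)-\lambda\cdot T\phi-i\zeta\cdot T\phi=S,\qquad J(\phi)=J_*,\qquad(\phi-\chi,iT_\mu\chi)=0\tag{7}$$

*has a solution $(\phi,\lambda,\zeta)$ within $C(\eta+\|S\|)$ of $(\chi,\lambda_0,0)$, unique in a ball of radius $c$. It is holomorphic and $C$-Lipschitz under complex perturbations of $S$, $\chi$ and $V$ of size $c$. For real data and $S=0$, we have $\zeta=0$, and $G\phi$ is stable and is the only stationary orbit near $G\chi$.*

Here errors in the first equation are measured in the dual norm. "Complex" refers to the complexification of the real Hilbert space.

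*Proof.* The linearisation of (7) is $\mathcal H$, bordered by eight independent constraints. By (6) and the Lax–Milgram theorem, its inverse has norm at most $C$. The system is polynomial, so the contraction principle gives the solution and its dependence on the data.

For $S=0$, pairing with $iT_\mu\phi$ and using (5) gives $\zeta=0$. The stability bounds survive small perturbations. Any nearby stationary state can be rotated by $G$ to satisfy the last condition in (7), which gives uniqueness. ∎

*Stability of the textures—*For $\alpha$ with values in the Lie algebra of $G$, let $Q(\alpha)$ be the quadratic term of $\mathcal K(e^\alpha u)$. We claim that every texture in the protocol is critical and obeys

$$Q(\alpha)\ge c\int|\alpha'|^2dm.\tag{8}$$

Split $\Gamma$ into blocks: the base, the single rings and the fusing pairs. Since $G$ is transitive on $M$, a block that is critical with one point held fixed is critical without that constraint. Its contribution to $Q$ is then unchanged by adding a constant to $\alpha$. It therefore suffices to treat each block with $\alpha=0$ at its foot.

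On the base, $u$ is constant and (8) is immediate. On a ring, the $\mathrm{SU}(2)$ part is a geodesic of length $\vartheta<\pi$. Its index form is at least $1-\vartheta^2/\pi^2$ times the squared norm of the covariant derivative. The phase part is flat. This proves (8) for rings.

For a fusing pair, cut the block at its foot and lift it to $\mathbb R\times\mathrm{SU}(2)$. The result is a tripod whose ends are fixed at $1$ (the wall), $a$ and $b^{-1}$. We take $u$ to be the energy minimiser. The phase part is a strictly convex problem. For the quaternion part we use the hemisphere argument familiar from harmonic maps [14].

Replacing $\mathrm{Re}\,q$ by its absolute value preserves the energy and the end values. So there is a minimiser with $q_0=\mathrm{Re}\,q\ge0$. It solves $-(wq')'=w|q'|^2q$, with Kirchhoff's condition at the centre. Thus $q_0$ is superharmonic and equals 1 at one end, so it is positive away from the ends. For $y$ vanishing at the ends, integration by parts gives

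$$\int\left(|y'|^2-|q'|^2|y|^2\right)dm=\int q_0^2\,|(y/q_0)'|^2dm,$$

which is positive unless $y=0$.

For $y=\tilde q-q$, the left side is the excess Dirichlet integral of a competitor $\tilde q$. For tangent $y$, it is the Hessian. The minimiser is therefore unique, continuous in $s$ and strictly stable. When the wall has zero length it reduces to the two-ring texture. These blocks form a compact family independent of $n$, so (8) holds uniformly.

The outer ring has energy at least $\ell(ab)^2/2R$. A competitor following a shortest path from $b^{-1}$ to $a$ on that ring costs only $O(1/R_{\rm wall})$ more. We fix $R_{\rm wall}$ so that this excess is below $\kappa/2$.

*Condensate on a network—*For spinors $\psi\in H^1(\Gamma)$, define

$$\mathcal E(\psi)=\tfrac12\int\left(|\psi'|^2+\epsilon^{-2}wW(\psi)\right)dm.$$

**Lemma 2.** *For $\epsilon\le n^{-p}$ with $p$ large, $\mathcal E$ has a stable state $\psi$ with $\|\psi-u\|_{H^1}\le C\epsilon$ and $|\mathcal E(\psi)-\mathcal K(u)|\le C\epsilon^2$. Its orbit is determined by $\Gamma$, $w$ and $Gu$, and is continuous along each move. The derivative $\psi'$ is bounded, and is Lipschitz between junctions, with constants $C\epsilon^{-2}$.*

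*Proof.* Near $u$, use coordinates $\psi=e^\alpha(u+\nu)$, with $\nu$ pointwise normal to $M$. Remove the global symmetry by imposing $\int\alpha\,dm=0$. Then $W(\psi)=W(u+\nu)$, which is uniformly convex in small $\nu$.

Differentiating $\nu\cdot Xu=0$ for a fixed generator $X$ gives $\nu'\cdot\alpha'u=u'\cdot\alpha'\nu$. Hence

$$\mathcal K(\psi)=\mathcal K(u)+Q(\alpha)+\int\left(u'\cdot\nu'+\tfrac12|\nu'|^2+2u'\cdot\alpha'\nu\right)dm+O\!\left(C\|(\alpha,\nu)\|_{H^1}^3\right).$$

The texture is piecewise geodesic, has bounded speed and obeys Kirchhoff's condition. Integration by parts therefore bounds the linear term by $C\|\nu\|_2$. By (8) and the Poincaré inequality, the Hessian of $\mathcal E$ in a ball of radius $c$ is at least

$$c\|(\delta\alpha,\delta\nu)\|_{H^1}^2+c\epsilon^{-2}\|\delta\nu\|_2^2.\tag{9}$$

Minimise $\mathcal E$ over this closed ball subject to $J=J_*$. A minimiser exists by weak lower semicontinuity, and $u$ is a competitor. By (9) and the bound on the linear term,
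$$\|\nu\|_2\le C\epsilon^2,\qquad\|(\alpha,\nu)\|_{H^1}\le C\epsilon.$$
The energy estimate follows, and the minimiser is interior.

The variations $\delta\nu=T_\mu u$ are normal to $M$ and change $J$ by a positive definite matrix. They change $\mathcal E$ at a rate at most $C(1+\epsilon^{-2}\|\nu\|_2)\le C$. So Lagrange multipliers exist and satisfy $|\lambda|\le C$.

Since $J=J_*$ whenever $\nu=0$, the Hessian of $\lambda\cdot J$ is bounded by

$$C\left(\|\nu\|_\infty\|\delta\alpha\|_2^2+\|\delta\alpha\|_2\|\delta\nu\|_2+\|\delta\nu\|_2^2\right).$$

This is absorbed by (9). Thus $\mathcal E-\lambda\cdot J$ is strongly convex on the ball of radius $C\epsilon$. It follows that $\psi$ is the only stationary state there with $|\lambda|\le C$. It also follows that (6) holds, because the orbit directions lie in the kernel of the Hessian restricted to $J=J_*$.

The stationary equation gives $|(w\psi')'|\le C\epsilon^{-2}$. Integrate it over the set where a real component of $\psi$ exceeds a given level. All boundary currents have the same sign, so $|\psi'|\le C\epsilon^{-2}$, however short the edges are. These bounds give compactness as $s$ varies. Every limit is stationary and obeys the same estimates, so uniqueness implies continuity. ∎

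*From the network to the plane—*Following Ref. [15], write $\Psi=\sqrt\rho\,v$, and extend $v$ by zero outside $D$. Equation (2) gives

$$E=\tfrac12\int\rho|\nabla v|^2+\tfrac g2\int\rho^2\,(W(v)-1).$$

For $y\in\Gamma$, put $\bar v(y)=(k_h*v)(y)$ and $e(y)=(k_h*|\nabla v|^2)(y)$. Then $\int\rho|\nabla v|^2=\int e\,dm$. By Jensen's inequality,

$$B(v)=\int\left(e-|\bar v'|^2\right)dm$$

is a nonnegative quadratic form. We use the norm $\|v\|_h^2=B(v)+\|\bar v\|^2_{H^1(\Gamma)}$.

**Lemma 3.** *(a) We have*
$$E(\sqrt\rho\,v)=\tfrac12B(v)+\mathcal E(\bar v)-\tfrac1{2\epsilon^2}\int w\,dm,\qquad J(\sqrt\rho\,v)=J(\bar v),$$
*up to polynomials in $v$ whose multilinear forms have norm at most $Ch^{1/2}$.*

*(b) For $\psi$ as in Lemma 2, there is $v\in H_0^1(D)$ with $B(v)+\|\bar v-\psi\|_{H^1}^2\le Ch^{1/2}$.*

*Proof.* Call $y\in\Gamma$ *regular* if it is at least $4\sqrt h$ from the other segments and from the ends of its own segment. Since path and Euclidean distances are comparable, the other points have total length at most $C\sqrt h$. Also $h\rho\le C$ and $\int h\rho^2\le C$.

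(a) Let $X_y(x)=k_h(x-y)^{1/2}(v(x)-\bar v(y))$. The Gaussian Poincaré inequality gives $\|X_y\|_2^2\le h^2e(y)$. This already proves the statement about $J$.

Since $\Delta\sqrt{k_h}/\sqrt{k_h}\ge-h^{-2}$, integration by parts gives $\|\nabla X_y\|_2^2\le2e(y)$. Ladyzhenskaya's inequality then yields $\|X_y\|_4^2\le Che(y)$.

Let $\hat v(x)$ be the mean of $\bar v(y)$ under the probability measure $k_h(x-y)\,dm(y)/\rho(x)$. Jensen's inequality gives $\rho|v-\hat v|^2\le\int|X_y|^2dm(y)$. Minkowski's inequality then gives

$$\int h\rho^2|v-\hat v|^4\le Ch^3\|v\|_h^4,\qquad\text{while}\qquad|\hat v|\le\|\bar v\|_\infty\le C\|v\|_h.$$

In any quadratic or quartic form integrated against $h\rho^2$, we may thus replace $v$ by $\hat v$, with error $Ch^{3/4}$.

Next write $\rho\,dx$ as the marginal of $k_h(x-y)\,dx\,dm(y)$. A conditional mean minimises the mean square error, so $\hat v(x)-\bar v(y)$ has $L^2$ norm at most $h\|v\|_h$ under this measure. Replacing $\hat v(x)$ by $\bar v(y)$ therefore costs $Ch$.

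Integrating over $x$ leaves the weight $h\,(k_{\sqrt2h}*m)(y)\,dm(y)$. Its density is bounded, and equals $w/2\sqrt\pi+O(Ch)$ at regular points. With $g$ as in (2), this proves (a).

(b) Set $v=\psi$ on $\Gamma$. At points at least $3\sqrt h$ from the other segments and from their own ends, extend $v$ constantly along the normals for a distance $\sqrt h$. The distance between the feet of two points is at most three times the distance between the points. So $v$ is well defined and $C$-Lipschitz. Extend it to a $C$-Lipschitz function supported in $D$.

At regular points, $e=|\psi'|^2+O(Ch)$ and $\bar v'=\psi'+O(Ch)$. Everywhere, $e\le C$ and $|\bar v-\psi|\le Ch$. Integration proves (b). ∎

*Paths of stable states—*Take $\chi=\sqrt\rho\,v$ with $v$ from Lemma 3(b). By part (a) and the Cauchy–Schwarz inequality for $B$, it is stationary up to an error $Ch^{1/4}$. The Hessian is $B$ plus the network Hessian, up to the same error, so (6) holds in $\|\cdot\|_h$.

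Now fix $h$ to be a sufficiently high power of $\epsilon$. Lemma 1 gives a stable orbit within $Ch^{1/4}$ of $\chi$. Its energy is $\mathcal K(u)$ plus a flux-independent constant, up to an error $\epsilon/2$.

Any two choices of $v$ are within $Ch^{1/4}$ of each other and give the same orbit. The same $\chi$ also serves for all nearby $s$. Hence the orbit is continuous in $s$ and matches between consecutive moves.

If $\langle\cdot\rangle$ denotes the conditional mean used above, then

$$\frac{\Delta\sqrt\rho}{\sqrt\rho}=\frac{\langle|x-y|^2\rangle}{2h^4}-\frac{|\langle x-y\rangle|^2}{4h^4}-\frac1{h^2}.$$

Thus $V_s$ is bounded by $C$ and is $C$-Lipschitz in $s$ in $L^\infty(D)$. It also follows that $\|v\|_h$ and $\|\Psi\|_{H^1}$ are equivalent, with constants $C$. From now on we use the $H^1$ norm.

Applying Lemma 1 on successive intervals of length $c$ gives a $C$-Lipschitz path of stable states $\Phi_s$. For the braid $\beta$, it leads from $\Phi_\gamma$ to the orbit $G\Phi_{\beta\gamma}$. Any fusions add one unit interval. We rescale the whole path to $0\le s\le L$ and keep it constant outside this interval.

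*Adiabatic following—*Convolve $V_s$ and $\Phi_s$ in $s$ with a Gaussian of width $s_0$, a high power of $\epsilon$. The results $\tilde V(z)$ and $\tilde\chi(z)$ are entire. On $|\mathrm{Im}\,z|\le s_0$ they lie within $Cs_0$ of the values at $\mathrm{Re}\,z$. The applied potential is

$$V(x,t)=\tilde V(x,\delta t-A),\qquad0\le t\le(L+2A)/\delta,$$

where $A\ge1$ and $\delta$ are chosen below. From here on, $C$ may depend on $s_0$.

We first construct an approximate solution by an iteration of Neishtadt type [16]. Let $Y(z,S)=(\phi,\lambda,\zeta)$ solve (7) with data $\tilde V(z)$ and $\tilde\chi(z)$. By uniqueness it is holomorphic throughout the strip. Let $P\le C$ be its Lipschitz constant for $S\in H^1$. Define

$$Y_0=Y(z,0),\qquad Y_{k+1}=Y(z,i\delta\,\partial_z\phi_k),$$

where $i$ is the physical complex structure on spinors.

On $|\mathrm{Im}\,z|<s_0/2$, we have $\|Y_1-Y_0\|\le C\delta$. Narrow the strip by $2P\delta$ at each step. Cauchy's estimate then shows that the successive differences decrease by a factor of at least two. In particular, the sources remain of size $C\delta$.

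Stop at $k=\lfloor s_0/8P\delta\rfloor$ and write $\phi=\phi_k$. With a dot denoting $\delta\,\partial_z$,

$$E'(\phi)-\lambda\cdot T\phi=i\dot\phi+r,\qquad r=i\zeta\cdot T\phi+i\delta\,\partial_z(\phi_{k-1}-\phi_k).\tag{10}$$

Pair this with $iT_\mu\phi$. Equation (5) and $(\dot\phi,T_\mu\phi)=\dot J_\mu=0$ give $(r,iT_\mu\phi)=0$. Hence $|\zeta|\le C2^{-k}$. A further Cauchy estimate gives, on the real axis,

$$\|r\|+\|\partial_zr\|\le Ce^{-c/\delta},\qquad\|\dot\phi\|+|\dot\lambda|\le C\delta.$$

Moreover, $\phi$ is within $C\delta$ of its value in $Y_0$, so it obeys (6).

Near $z=-A$ and $z=L+A$, the smoothed data differ from constants by at most $Ce^{-A^2/8s_0^2}$. Run the same iteration on shrinking discs around these points. At each step the distance from the constant solution is halved, apart from an added error of this size. So $\phi$ matches $\Phi_0$ and $\Phi_L$ to this accuracy at the two ends.

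We now compare $\phi$ with the exact solution by the modulated energy method [17]. While $\Psi$ is near $G\phi$, write

$$\Psi=\Lambda(\phi+Z),\qquad\Lambda\in G,\qquad(Z,iT_\mu\phi)=0.$$

Define $\omega$ by $\Lambda^{-1}\dot\Lambda=-i(\lambda+\omega)\cdot T$. Subtracting (10) from (1) gives

$$i\dot Z=\mathcal HZ+N-\omega\cdot T(\phi+Z)+r,\qquad\|N\|_{H^{-1}}\le C\|Z\|^2,\tag{11}$$

where $N=E'(\phi+Z)-E'(\phi)-E''(\phi)Z$. Differentiating the orthogonality conditions gives $|\omega|\le C(\|Z\|+\|r\|)$. The number $j=|J(\Psi)-J_*|$ is conserved, and $|(Z,T_\mu\phi)|\le C(\|Z\|^2+j)$.

Consider
$$\mathcal Q=E(\Psi)-E(\phi)-(i\dot\phi,Z).$$
Taylor expansion and (10) give

$$\left|\mathcal Q-\tfrac12(\mathcal HZ,Z)\right|\le C\left(\|r\|\|Z\|+\|Z\|^3+j\right).$$

By (6), $c\|Z\|^2\le\mathcal Q+C(\|r\|^2+j)$ as long as $Z$ is small.

To differentiate $\mathcal Q$, use (11) and the identities

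$$\frac{dE(\Psi)}{dt}=\tfrac12(\dot V\Psi,\Psi),\qquad\frac{dE(\phi)}{dt}=\tfrac12(\dot V\phi,\phi)+(r,\dot\phi),$$

$$i\ddot\phi=\mathcal H\dot\phi+\dot V\phi-\dot\lambda\cdot T\phi-\dot r.$$

The terms containing $\mathcal H$, $\dot V\phi$ and $(r,\dot\phi)$ cancel, leaving

$$\dot{\mathcal Q}=\tfrac12(\dot VZ,Z)+\dot\lambda\cdot(T\phi,Z)+(\dot r,Z)+(\dot\phi,N)-\omega\cdot(\dot\phi,TZ).$$

Every term is bounded by $C\delta(\|Z\|^2+j+e^{-c/\delta})$. If the initial distance from $\Phi_\gamma$ is $\eta\le1$, Gronwall's inequality gives

$$\|Z(t)\|^2\le Ce^{C(L+2A)}\left(\eta+e^{-A^2/8s_0^2}+e^{-c/\delta}\right).\tag{12}$$

Choose $A/L$, and then $1/(\delta L)$, to be sufficiently high powers of $1/\epsilon$. For $\eta\le\exp(-\epsilon^{-p}L)$ with $p$ large, (12) makes $\|Z\|$ smaller than both $\frac12e^{-L/\epsilon}$ and any prescribed power of $\epsilon$. By continuity, the smallness assumed above holds for the whole evolution. The duration $(L+2A)/\delta$ is at most $\epsilon^{-p}L^2$.

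The estimate at the final endpoint proves part 1. Equation (3) and the energy estimate for $\Phi_s$ prove part 2. Finally, the coarse-grained solution stays within $\epsilon^{1/2}$ of the orbit of the ideal texture in $H^1(\Gamma)$, and is uniformly close to it. It therefore has the same fluxes, and the tripod estimate proves part 3. ∎
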